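\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{cor}{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Shortest Rectilinear Paths through Weighted Regions\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted region problem asks for a cheapest path through a planar subdivision whose faces and edges charge different prices per unit length. We study its exact solution for rectilinear subdivisions under the $L_1$-metric. Near-linear algorithms are known for weighted obstacles, the special case in which every edge carries the lowest weight. For arbitrary weights, the best bound we know of is the quadratic one given by the Hanan grid. We present a deterministic algorithm that solves the general problem in $\Oh(n\log^2 n\,\log^2(nW))$ time, where $n$ is the number of vertices and the coordinates and finite weights are integers bounded by $W$. For real inputs with $K$ distinct edge weights, we obtain $\Oh(Kn\log n)$ time. In particular, a shortest path among weighted obstacles can be found in optimal $\Oh(n\log n)$ time, improving a bound of $\Oh(n\log^{3/2}n)$ that dates from 1991.\\
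{\bf Keywords:} weighted shortest path, $L_1$-metric, rectilinear subdivision, plane sweep.
\end{abstract}

\section{Introduction}
Finding a cheapest path through regions of different cost is a basic problem of computational geometry \cite{MP}. Its rectilinear version models wire routing, where some areas are more expensive than others, and travel in a city with streets of different speeds. In this version there is no refraction, and exact solutions are within reach.

For impassable obstacles with $n$ vertices, Clarkson, Kapoor and Vaidya \cite{CKV} built a graph of size $\Oh(n\log n)$ that preserves $L_1$-distances, and Mitchell \cite{Mit} obtained an $\Oh(n\log n)$-time algorithm. Computing a shortest path requires $\Omega(n\log n)$ time already among rectangles \cite{RLW}. Lee, Yang and Chen \cite{LYC} extended the graph approach to \emph{weighted obstacles}, which can be crossed at an extra cost, and obtained $\Oh(n\log^{3/2}n)$ time. Chen, Klenk and Tu \cite{CKT} achieved this time with $\Oh(n\log n)$ space; see \cite{CIW} for later work on queries. General graph algorithms speed up the search of such a graph. It takes linear time for integer weights \cite{Tho}. For real weights, the recent algorithm of Gholami and Hajiaghayi \cite{GH} takes $\Oh(n\log n\,\log^{(k)}n)$ time for every fixed $k$, where $\log^{(k)}$ is the $k$-fold logarithm.

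The weighted obstacle model has a significant restriction: every boundary can be followed at the lowest possible price. Two expensive regions can therefore never share an expensive border, and there are no roads of different speeds. The algorithms rely on this, since it suffices to project each vertex onto the nearest edges. With arbitrary weights, a shortest path may cross many edges in order to reach a cheap one, and quadratically many vertex--edge pairs become candidates. This general problem can be solved in $\Oh(n^2)$ time by searching the Hanan grid \cite{Han,HKRS}. To the best of our knowledge, no subquadratic exact algorithm was known. We give a near-linear one, and we also close the remaining gap for weighted obstacles.

\subsection{Preliminaries}
A \emph{rectilinear subdivision} of a closed axis-parallel rectangle $D$ consists of a set $V$ of $n$ \emph{vertices}, of \emph{edges}, and of \emph{faces}. The edges are pairwise disjoint open axis-parallel segments that join vertices and contain none. The boundary of $D$ consists of edges and vertices, and isolated vertices are allowed. The faces are the components of the rest of $D$.

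Every edge and face has a weight $w\in[0,\infty]$, and the weight of an edge is at most that of each incident face. The input lists the weights of every edge and of its two sides. A \emph{path} is a finite chain of axis-parallel segments in $D$, and its \emph{cost} is the integral of $w$ along it. The infimum of the costs of paths from $p$ to $q$ is denoted by $d(p,q)$. We write $p=(x_p,y_p)$, and $x_e$ for the abscissa of a vertical edge $e$.

The horizontal and vertical lines through the vertices form the \emph{grid}. We use the following two facts, also with the axes exchanged.

\begin{observation}\label{obs:side}
A segment on a horizontal grid line costs at most as much as its vertical translate into an adjacent open strip of the grid. The costs are equal if the segment overlaps no horizontal edge.
\end{observation}

\begin{observation}\label{obs:layer}
Let $I$ be a closed interval and $J$ an interval. Suppose that the box $I\times J$ contains no vertex and meets a vertical edge. Then every vertical edge that meets the box spans it, no horizontal edge meets it, and inside the box $w$ depends only on $x$.
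\end{observation}

Indeed, an edge that meets the box has no endpoint in it and so spans it, and two edges cannot cross. The next lemma is the weighted form of Hanan's observation \cite{Han}.

\begin{lemma}\label{lem:grid}
Any two vertices are joined by a shortest path that lies in the grid.
\end{lemma}
\begin{proof}
Take any path between them, and choose $\tau\in(0,1)$ uniformly at random. Between consecutive grid abscissae $x<x'$, round abscissae below $x+\tau(x'-x)$ to $x$ and the others to $x'$. No vertical segment becomes more expensive, by Observation~\ref{obs:side}, and every horizontal segment keeps its cost in expectation. So some $\tau$ does not increase the cost. Now round the ordinates in the same way.
\end{proof}

\subsection{Problem Definition}
\noindent{\bf Rectilinear weighted region problem:} Given a weighted rectilinear subdivision and vertices $s$ and $t$, compute $d(s,v)$ for all $v\in V$, and a shortest path from $s$ to $t$.

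\smallskip\noindent{\bf Weighted obstacle problem:} This is the special case in which all edges and the free space have weight $1$, and the obstacle interiors have weights at least $1$. Restricting paths to a bounding rectangle loses nothing here.

\smallskip
We abbreviate $d(s,p)$ by $d(p)$. For integer inputs, arithmetic on $\Oh(\log(nW))$ bits has unit cost. For real inputs we use the real RAM, with $\Oh(\log n)$-bit integers as addresses.

We may assume that all weights are finite. Let $\Lambda$ be the total length of the grid, $w_{\max}$ the largest finite weight, and $g$ the smallest distance between parallel grid lines (for integer inputs take $g=1$). Replace $\infty$ by $(w_{\max}+1)(\Lambda+1)/g$. By Lemma~\ref{lem:grid}, finite distances between vertices are unchanged and at most $w_{\max}\Lambda$, while the others exceed this value.

\subsection{New results}
In Section~\ref{sec:structure}, we show that shortest paths decompose into monotone parts and \emph{hooks}, which reach an edge, follow it, and leave it again (Lemma~\ref{lem:shape}). In Section~\ref{sec:graph}, we use this to build a distance-preserving graph of size $\Oh(Kn\log n)$, where $K$ is the number of distinct edge weights.

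Section~\ref{sec:main} contains our main result, an exact $\Oh(n\log^2n\,\log^2(nW))$-time algorithm for arbitrary integer weights (Theorem~\ref{thm:main}). It never lists the hooks. Instead, it relaxes them in batches by a plane sweep that visits only the vertices near the batch.

In Section~\ref{sec:improve}, we search the graph of Section~\ref{sec:graph} in time linear in its size bound. This gives $\Oh(Kn\log n)$ time for real inputs (Theorem~\ref{thm:K}), and an optimal algorithm for weighted obstacles (Corollary~\ref{cor:obst}).

\section{Structure of Shortest Paths}\label{sec:structure}
Call a walk in the grid between two vertices \emph{optimal} if it has minimum cost and, subject to this, uses the fewest edges of the grid graph. An optimal walk is a simple path. A pair of distinct vertices is \emph{elementary} if no optimal path between them passes through a third vertex. By induction on the number of grid edges, every distance between vertices is the sum of the distances along a chain of elementary pairs.

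A \emph{hook} is a path between two vertices that contains no other vertex and has the following form. Its middle segment has positive length and lies in the closure of an edge. Its first and last segments are perpendicular to that edge, and may have length zero. Thus a hook can be shaped like a Z, a U, an L or an I.

\begin{lemma}\label{lem:lift}
Let an optimal path of an elementary pair contain a horizontal segment $az$, followed by a maximal vertical segment $zb$. Suppose that $a$ lies on a vertical edge $e$, and that $w(e)$ is at most the weight of $zb$ next to $z$. Then the closed box spanned by $a$ and $b$ contains no vertex, except possibly $b$. Consequently, the closure of $e$ contains a side of this box, the weight along $zb$ is constant, and every horizontal cross-section of the box costs at most as much as $az$.
\end{lemma}
\begin{proof}
Say that $b$ is above $z$. Suppose that the box contains a vertex other than $b$, and let $u$ be a lowest one. It is not on $az$. Observation~\ref{obs:layer} applies to the part of the box strictly below $u$. Reroute the path so that it follows $e$ from $a$ to height $y_u$, and then runs horizontally to $zb$. The vertical part is no more expensive by assumption. Neither is the horizontal part, by Observation~\ref{obs:side}. The number of grid edges is unchanged, so the new walk is optimal and has $u$ in its interior. This is a contradiction. The consequences follow from Observations~\ref{obs:side} and~\ref{obs:layer}.
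\end{proof}

\begin{lemma}\label{lem:shape}
Let $(p,q)$ be elementary. Then some hook from $p$ to $q$ is optimal, or every path from $p$ to $q$ that is monotone in both coordinates is shortest.
\end{lemma}
\begin{proof}
Call a maximal segment of a path \emph{inner} if it is neither the first nor the last. Choose an optimal path $\pi$ with the fewest bends and, subject to this, the most inner segments contained in edges.

We claim that every inner segment lies in an edge. Suppose that an inner segment $\sigma$, say vertical, does not. It contains no vertex, so it meets no vertical edge. Slide $\sigma$ horizontally, adjusting its two neighbors, until it meets a vertex or a vertical edge, or a neighbor vanishes. This happens at a grid abscissa. In the swept area $w$ depends only on $y$, so the cost of the path changes affinely. By Observation~\ref{obs:side}, the final cost is at most the limit value.

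If both neighbors lie on the same side of $\sigma$, sliding towards them saves grid edges without increasing the cost, which is impossible. Otherwise the number of grid edges is preserved, and one of the two directions does not increase the cost. The resulting walk is optimal, so it has no vertex in its interior. Hence it has fewer bends, or $\sigma$ now lies in an edge and all inner segments that lay in edges still do. This contradicts the choice of $\pi$ and proves the claim.

Edges are disjoint, so there are no two consecutive inner segments. If there is one inner segment, then $\pi$ is a hook. If $\pi$ is straight, the second alternative holds. It remains to consider $\pi=pzq$ with one bend $z$. By symmetry, $p$ is to the left of $z$ and $q$ is above $z$. If $z$ lies on an edge, then $\pi$ is a hook. So let $z$ lie in a face $F$.

Suppose that the interior of $pz$ meets an edge, and let $a$ be the last such point. Then $a$ lies on a vertical edge $e$ incident to $F$, and $w(e)\le w(F)$. By Lemma~\ref{lem:lift}, the path that goes from $p$ to $a$, follows $e$ to height $y_q$, and continues to $q$ is optimal. It is a hook. The same argument applies if the interior of $zq$ meets an edge.

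Finally, suppose that $\pi\setminus\{p,q\}\subset F$, and let $R$ be the open box spanned by $p$ and $q$. An edge that meets $R$ cannot reach $\pi$, so its lower or right endpoint lies in $R$. If $R$ contains a vertex, choose one, $u$, maximizing $x_u-y_u$. The open box spanned by $u$ and $z$ contains no vertex. For the same reason it meets no edge, so it lies in $F$. Going around its other two sides gives an optimal path through $u$, a contradiction. Hence $R\subset F$. By Observation~\ref{obs:side}, every monotone path from $p$ to $q$ costs at most $w(F)\|p-q\|_1$, which is the cost of $\pi$.
\end{proof}

\section{A Distance-Preserving Graph}\label{sec:graph}
Let $T\supseteq V$ be a finite set of points of $D$, called \emph{terminals}. We define a graph $G(T)$ by the median-line construction of \cite{CKV,LYC}.

Take the vertical line through a terminal of median abscissa. For every terminal, create a new node at its horizontal projection onto this line, and join the two. Join the new nodes into a path, in order of height. Recurse on the terminals strictly to the left of the line and on those strictly to the right. Then repeat the whole construction with the axes exchanged. Every edge of $G(T)$ is a segment, possibly of length zero, and is weighted by its cost.

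For two terminals, consider the first line that does not have both strictly on one side. It gives a monotone path in $G(T)$ between them with at most three segments, of which the middle one is vertical. There is also such a path with a horizontal middle segment. We call these two paths their \emph{routes}.

\begin{lemma}\label{lem:build}
The graph $G(T)$ and its weights can be computed in $\Oh(|T|\log|T|)$ time. Deleting $T$ from it leaves a disjoint union of paths.
\end{lemma}
\begin{proof}
Only the computation of the weights needs an argument. Let $X(x,y)$ be the cost of the horizontal segment from the left side of $D$ to $(x,y)$. Define $Y(x,y)$ analogously from the bottom side. Every edge weight is a difference of two values of $X$ or of $Y$.

Put $w=0$ outside $D$. For a horizontal edge $e=(a,a')\times\{b\}$, let $w^-(e)$ and $w^+(e)$ be the weights just below and above it. Summing the changes of weight along vertical lines and integrating gives
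\[
X(x,y)=\sum_e\big((x-a)^+-(x-a')^+\big)\Big((w(e)-w^-(e))[y\ge b]+(w^+(e)-w(e))[y>b]\Big).
\]
A symmetric formula holds for $Y$. So there are $\Oh(n)$ north-east quadrants, each with open or closed sides and each carrying a pair of affine functions, such that $(X,Y)$ at a point is the sum over the quadrants containing it.

Pass the quadrants down the recursion together with the terminals, keeping both sorted by height. At a recursive call, say that a quadrant is \emph{active} if it meets the median line. One scan finds, for each terminal, the sum of the functions of the active quadrants that contain its projection. Send the active quadrants to the left subproblem and the others to the right one. A terminal that goes right adds its sum to an accumulator.

A quadrant discarded on the way down either has been accumulated or does not contain the current projection. Hence the accumulator plus the current sum gives $(X,Y)$ at that projection. Every terminal eventually lies on a median line, so we also obtain its own values. Each level of the recursion takes $\Oh(|T|)$ time.
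\end{proof}

We now choose the terminals. For every vertex $v$, each of the four directions, and each edge weight $\mu$, take the first point after $v$ in that direction that lies on the closure of a perpendicular edge of weight at most $\mu$, if there is one. Let $T^*$ consist of these points and of $V$. Then $|T^*|\le(4K+1)n$, and $\Oh(K)$ plane sweeps compute $T^*$ in $\Oh(Kn\log n)$ time. Since $K=\Oh(n)$, we have $\log|T^*|=\Oh(\log n)$.

\begin{lemma}\label{lem:preserve}
The distance between two vertices equals their distance
\begin{enumerate}
\item[a)] in the graph $H$ obtained from $G(V)$ by adding one edge for every hook, weighted by its cost;
\item[b)] in the graph $G(T^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All graph edges represent paths, so it suffices to match the distance of each elementary pair $(p,q)$. Routes are monotone. Thus Lemma~\ref{lem:shape} proves a), and for b) it leaves only the case of an optimal hook $pzbq$. Say that $zb$ lies on the closure of a vertical edge $e$.

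Let $p'$ be the first point of $pz$ after $p$ on a vertical edge of weight at most $w(e)$; put $p'=p$ if $z=p$. Define $q'$ on $qb$ in the same way. Both points are terminals. The segments $pp'$ and $q'q$ are routes, if they have positive length.

Consider the route from $p'$ to $q'$ whose middle segment is horizontal. Apply Lemma~\ref{lem:lift} to $p'zb$ if $p'\ne z$, and to $q'bz$ if $q'\ne b$. The vertical parts of the route then lie on edges of weight at most $w(e)$, and their total length is $|zb|$. Its horizontal part costs at most as much as $p'z$ and $bq'$ together. So the route costs no more than $p'zbq'$.
\end{proof}

\section{A Near-Linear Algorithm}\label{sec:main}
In this section, the coordinates and finite weights are integers in $[0,W]$. After removing infinite weights, replace every weight $w$ by $(\Lambda+1)w+1$. A simple grid path has length at most $\Lambda$. Hence shortest grid paths for the new weights are shortest for the old ones, and the old distances are recovered by integer division. All weights are now positive integers. Let $U\ge n$ bound the coordinates and weights, with $\log U=\Oh(\log(nW))$.

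We will simulate Dijkstra's algorithm on $H$. Most of the work goes into the following subproblem.

\smallskip\noindent{\bf Batch problem:} We are given $\lambda>0$, a set $P$ of vertices with their exact values $d(p)$, and a set $S$ of vertices that includes every vertex within distance $4\lambda$ of $P$. A hook from $p$ to $q$ is \emph{tight} if $p\in P$, its cost is at most $\lambda$, and this cost equals $d(q)-d(p)$. Compute for every $q\in S$ an upper bound on $d(q)$ that is exact whenever a tight hook ends at $q$.

\subsection{Queries in a row}
A \emph{row} is an open strip between consecutive horizontal grid lines. Its \emph{corridors} are the vertical edges that cross it. For a row $\rho$, let $X_\rho(x)$ be the cost of a horizontal segment in $\rho$ from the left side of $D$ to abscissa $x$. This function is strictly increasing.

\begin{lemma}\label{lem:oracle}
After $\Oh(n\log^2n)$ preprocessing time, the following queries take $\Oh(\log^2n)$ time for any row $\rho$ and interval $I$:
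\begin{enumerate}
\item[a)] evaluate $X_\rho$, or find the corridors next to a given value of $x$ or of $X_\rho$;
\item[b)] find the leftmost or rightmost corridor in $I$ of weight at most a given $\mu$;
\item[c)] given $\alpha$ and $\beta\ge0$, minimize $\alpha X_\rho(x_c)+\beta w(c)$ over the corridors $c$ in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a balanced tree whose leaves are the vertical edges, sorted by abscissa. For a given row, a corridor leaf stores its weight, the weight of the face to its right, and the cost of reaching the next corridor. The other leaves are empty.

Every node stores the sum of these costs, the minimum corridor weight, and the lower convex hull of the points $(X_\rho(x_c),w(c))$ below it. The hull is kept relative to its first point, as a search tree of edge vectors with subtree sums, so horizontal translations do not affect it. The hulls of two siblings are separated by a vertical line. They can therefore be merged in $\Oh(\log n)$ time by a bridge search, splits and a concatenation \cite{OvL}. Path copying \cite{DSST} keeps the children's hulls and all earlier versions of the tree intact.

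By Observation~\ref{obs:layer}, passing to the next row changes $\Oh(1)$ leaves per vertex on the common grid line. Each change costs $\Oh(\log^2n)$ time. Queries a) and b) are tree searches, and c) is a binary search in each of $\Oh(\log n)$ hulls.
\end{proof}

\subsection{The sweep}
We solve the batch problem for hooks whose middle segment points upwards. The other three directions are symmetric. As in the continuous Dijkstra method \cite{Mit}, we store a wavefront as a sequence of pieces. Here a single piece can travel along many edges of different weights at once.

For $p\in P$, let $\rho_p$ be the row just above $p$, and put $h_p(x)=|X_{\rho_p}(x)-X_{\rho_p}(x_p)|$. A \emph{piece} is a pair $A=(p,I)$, where $I$ is a closed interval, possibly a point, such that
\begin{itemize}
\item $I$ lies weakly on one side of $x_p$, and $h_p\le\lambda$ on $I$;
\item both ends of $I$ are abscissae of corridors of $\rho_p$.
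\end{itemize}
The corridors of $A$ are those of $\rho_p$ with abscissa in $I$, and $\mu(A)$ is their minimum weight. At height $y\ge y_p$, such a corridor has the \emph{label}
\[
f(c,y)=d(p)+h_p(x_c)+w(c)(y-y_p).
\]
The piece is \emph{expired} at $y$ if $\mu(A)(y-y_p)>\lambda$. It is \emph{clean} at $y$ if $I\times(y_p,y)$ contains no vertex.

Suppose that $A$ is clean at $y$. By Observations~\ref{obs:side} and~\ref{obs:layer}, its corridors reach height $y$, and
\begin{equation}\label{eq:valid}
f(c,y)\ge d\big((x_c,y)\big).
\end{equation}
Moreover, for every row $\rho$ between $y_p$ and $y$, the difference $X_\rho-X_{\rho_p}$ is constant on $I$. So Lemma~\ref{lem:oracle} minimizes $f(c,y)\pm X_\rho(x_c)$ over any subinterval of $I$ in $\Oh(\log^2n)$ time.

We maintain a sorted list of pieces with disjoint intervals. Let $B$ be immediately to the left of $A$ in this list. Their \emph{gap} is the open interval between them. They are \emph{coupled} in a row $\rho$ if $X_\rho$ increases by at most $\lambda$ across the gap. We say that $B$ \emph{defeats} $A$ at height $y$, with respect to $\rho$, if they are coupled in $\rho$ and
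\begin{equation}\label{eq:defeat}
\min_{c\in B,\ w(c)\le\mu(A)}\big(f(c,y)-X_\rho(x_c)\big)\;<\;\min_{c\in A}\big(f(c,y)-X_\rho(x_c)\big).
\end{equation}
The mirror image of this condition defines when $A$ defeats $B$.

The list is initially empty. We visit the heights $y$ of the vertices of $S$ in increasing order, and write $\rho^-$ and $\rho^+$ for the rows just below and above $y$. Whenever we shorten an interval, we shrink it to its outermost remaining corridors, and discard it if there are none.

\step{Step 1: Delete.} Delete all expired pieces. Then, as long as some piece is defeated by a neighbor with respect to $\rho^-$, delete it.

\step{Step 2: Report.} For each $q\in S$ at height $y$, take the piece containing $x_q$, the nearest piece strictly to its left, and the nearest piece strictly to its right, whichever exist. Report the minimum of $f(c,y)+|X_{\rho^-}(x_c)-X_{\rho^-}(x_q)|$ over their corridors, or $\infty$ if there are none.

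\step{Step 3: Split.} For each $u\in S$ at height $y$, remove $x_u$ from the piece containing it, if any. This splits the piece into at most two.

\step{Step 4: Insert.} For each $p\in P$ at height $y$, proceed as follows, provided that $\rho^+$ exists. Let $J$ be the set of abscissae $x\ge x_p$ with $h_p(x)\le\lambda$. If an existing piece has a corridor $c$ in $J$ with $f(c,y)<d(p)+h_p(x_c)$, cut $J$ off just before the first such corridor. Remove $J$ from all pieces, and create the piece $(p,J)$, shrunk to its corridors. Then do the same leftwards, with the abscissae $x<x_p$.

\begin{lemma}\label{lem:clean}
Once the expired pieces have been deleted at height $y$, every remaining piece $(p,I)$ is clean at $y$, and every vertex in $I\times\{y\}$ belongs to $S$.
\end{lemma}
\begin{proof}
Let $y'$ be the previous height. By induction and Step 3, there is no vertex in $I\times(y_p,y']$. Let $u$ be a lowest vertex in $I\times(y',y]$, if there is one. Go from $p$ horizontally to the lightest corridor of the piece, follow it to height $y_u$, and go horizontally to $u$. Each of the three parts costs at most $\lambda$. Thus $u\in S$, which forces $y_u=y$. The same path works for every vertex in $I\times\{y\}$.
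\end{proof}

\begin{lemma}\label{lem:correct}
The value reported for $q$ is at least $d(q)$. It equals $d(q)$ if a tight upward hook ends at $q$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:valid} and Observation~\ref{obs:side}. For the second, let the hook start at $p$ and follow the vertical edge $e$. Then $p,q\in S$, and each point of the hook is reached along it at its true distance from $s$. The horizontal segments of the hook overlap no horizontal edge, since such an edge would end at an interior vertex of the hook or cross $e$. So their costs are measured correctly in the row above $p$ and in the row below $q$, respectively.

We first show that, from the insertion of $p$ until Step 2 at height $y_q$, the edge $e$ belongs to a piece with source at height at least $y_p$, and that its label is the true distance. When $p$ is inserted, \eqref{eq:valid} shows that no corridor on the first segment of the hook cuts $J$ off. So $e$ receives its true distance as label. The property is then preserved:
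\begin{itemize}
\item Along $e$, up to height $y_q$, both the label and the true distance grow at rate $w(e)$.
\item The piece of $e$ does not expire, because $w(e)(y_q-y_p)\le\lambda$.
\item It is not defeated. Indeed, \eqref{eq:defeat} shows that every label of a defeated piece strictly exceeds the true distance.
\item Step 3 does not remove $e$, because the hook has no interior vertex.
\item A later insertion replaces a label only by one that is no larger.
\end{itemize}

Now consider Step 2 at $y=y_q$, and write $X=X_{\rho^-}$. By symmetry, assume $x_e\le x_q$. Call a corridor $c$ of a piece \emph{good} if $x_e\le x_c\le x_q$ and
\[
f(c,y)+X(x_q)-X(x_c)=d(q).
\]
The edge $e$ is good. Let $c$ be the rightmost good corridor, and let $B$ be its piece. If Step 2 examines $B$, we are done. Otherwise the next piece $A$ lies strictly between $B$ and $x_q$. We show that $B$ defeats $A$, contradicting Step 1.

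Their gap lies in $[x_e,x_q]$, so they are coupled. For each $c'\in A$, the value $f(c',y)+X(x_q)-X(x_{c'})$ is at least $d(q)$. It is strictly larger, since $c'$ is not good. Hence $f(c,y)-X(x_c)$ is smaller than the right side of \eqref{eq:defeat}.

It remains to show $w(c)\le\mu(A)$. Suppose that $w(c')<w(c)$ for some $c'\in A$. The source of $B$ is strictly below $y$. So we can leave $c$ inside $\rho^-$ at height $y-\eta$, move horizontally to $c'$, follow it to height $y$, and continue to $q$. This reaches $q$ at cost at most $d(q)-\eta(w(c)-w(c'))<d(q)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:time}
The sweep takes $\Oh(|S|\log^3n)$ time.
\end{lemma}
\begin{proof}
In Step 4, we scan the pieces meeting $J$ in order. One query tells whether a piece contains a corridor that cuts $J$ off. In the first piece that does, a binary search with $\Oh(\log n)$ queries finds that corridor. All scanned pieces except at most two are deleted. Each vertex of $S$ creates or shortens $\Oh(1)$ pieces. Hence there are $\Oh(|S|)$ changes to the list in total, and Steps 2--4 meet the time bound.

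For Step 1, we keep the future deletions in a priority queue. The expiry of a piece is scheduled whenever the piece is created or shortened. For a consecutive pair, we fix the current row $\rho$. If the pair is coupled in $\rho$, we find the first height of $S$, from the present one on, at which \eqref{eq:defeat} holds with this $\rho$. We do the same for the mirror condition.

As functions of $y$, the terms on the left of \eqref{eq:defeat} have slopes at most $\mu(A)$, and those on the right have slopes at least $\mu(A)$. Once the inequality holds, it therefore keeps holding, and binary search applies.

Each test takes $\Oh(1)$ queries. If $B$ lies to the right of its source, the expression on the left is a constant plus a nonnegative multiple of $w(c)$, so only the lightest corridor matters. Otherwise the expression also contains the term $-2X_\rho(x_c)$. In that case, let $c^*$ be the rightmost corridor of $B$ of weight at most $\mu(A)$. Every heavier corridor to its left is worse than $c^*$, so we may minimize over all corridors up to $c^*$.

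We recompute the schedule of a pair when it becomes consecutive, when one of its pieces changes, and when a vertex of $S$ at the current height lies over its gap. Changes in Step 1 are processed with $\rho^-$, after all expired pieces have been removed. The others are processed with $\rho^+$, after Step 4. There are $\Oh(|S|)$ recomputations, each taking $\Oh(\log^3n)$ time.

It remains to prove that vertices outside $S$ cannot invalidate the schedule. Consider a consecutive pair of unexpired pieces at height $y$, last computed with a row $\rho$. Both pieces are clean. If no vertex lies over the gap between the rows $\rho$ and $\rho^-$, then $X_\rho-X_{\rho^-}$ is constant over both pieces and the gap, and the schedule is correct.

Otherwise there are such vertices, and none of them belongs to $S$. If the pair is coupled in $\rho$, let $u$ be the lowest of them. If it is coupled in $\rho^-$, let $u$ be the highest. In either case, the gap costs at most $\lambda$ in a row adjacent to $u$. The path in the proof of Lemma~\ref{lem:clean}, extended into the gap, then reaches $u$ from $P$ at cost at most $4\lambda$. This contradicts $u\notin S$. So the pair is coupled in neither row, and it is correct that nothing was scheduled.
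\end{proof}

\subsection{The algorithm}
A hook of cost at least $\delta$ need not be relaxed until distance $\delta$ after its start. This slack is familiar from bucket implementations of Dijkstra's algorithm \cite{Din,Tho}, and we use it to form the batches. A \emph{scale} is a power of two $\delta$ with $1\le\delta\le3U^2$. Its \emph{windows} are the intervals $[m\delta,(m+1)\delta)$ for integers $m\ge0$. Every hook has its cost in $[\delta,2\delta)$ for some scale $\delta$.

\step{Step A: Preprocess.} Build $G(V)$, and the structure of Lemma~\ref{lem:oracle} for both axes. Round all weights up to powers of two, and let $G'$ be the graph $G(T^*)$ of the rounded subdivision. It has size $\Oh(n\log n\log U)$. Its edge weights are at least the true costs. By Lemma~\ref{lem:preserve}, it overestimates distances between vertices by a factor of at most two.

\step{Step B: Search.} Run Dijkstra's algorithm on $G(V)$ from $s$. When a vertex is extracted, add it, for every scale, to the window containing its key. If this window has no pending \emph{timer}, insert one into the heap, with the right end of the window as its key. Timers precede nodes of equal key.

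\step{Step C: Process a window.} When the timer of a window of scale $\delta$ is extracted, let $P$ be the vertices in that window, and put $\lambda=2\delta$. By a truncated Dijkstra search, find the set $S$ of vertices within distance $8\lambda$ of $P$ in $G'$. Run the four sweeps, and use the reported values to decrease the keys of unextracted vertices.

\smallskip
The set $S$ includes every vertex within true distance $4\lambda$ of $P$, as the batch problem requires. Let $d_H$ denote the distance from $s$ in $H$. By Lemma~\ref{lem:preserve}, $d_H=d$ on $V$.

\begin{lemma}\label{lem:dijk}
Every node $x$ is extracted with key $d_H(x)$, and every window is processed at most once.
\end{lemma}
\begin{proof}
We use induction on the extractions. No key is ever smaller than $d_H$. Let $x$ be an unextracted node, and let $v$ be the first unextracted node on a shortest path to $x$ in $H$. If $v=s$, its key is exact. Otherwise let $u$ be its predecessor. If $uv$ is an edge of $G(V)$, the key of $v$ is again exact.

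Suppose instead that $uv$ is a hook, with cost in $[\delta,2\delta)$. The window of $u$ at scale $\delta$ ends no later than $d(u)+\delta\le d(v)$. If it has been processed since $u$ was added, then the hook was tight, and Lemma~\ref{lem:correct} made the key of $v$ exact. If not, its timer is still in the heap.

In all cases, the heap holds a node or timer with key at most $d_H(x)$. So when $x$ itself is extracted, its key is exact. Likewise, when a timer with key $\tau$ is extracted, no node with $d_H<\tau$ remains, and its window receives no further vertex.
\end{proof}

We now bound the running time. Fix a scale $\delta$, and suppose that the search in Step C for the window $[m\delta,(m+1)\delta)$ reaches a node $x$ of $G'$. Then $x$ is a point within true distance $16\delta$ of $P$. By the triangle inequality,
\[
|d(x)-m\delta|\le17\delta.
\]
So every node of $G'$ is reached for only $\Oh(1)$ windows of this scale. The truncated searches at this scale therefore take $\Oh(n\log^2n\log U)$ time in total. The sets $S$ have total size $\Oh(n)$, so the sweeps take $\Oh(n\log^3n)$ time by Lemma~\ref{lem:time}. There are $\Oh(\log U)$ scales, and the resulting bound also covers Steps A and B.

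Finally, every key is produced from a previously extracted node, either by an edge of $G(V)$ or by the three-segment path along a minimizing corridor. Recording these choices gives the shortest paths. We have proved the following.

\begin{theorem}\label{thm:main}
Consider a rectilinear subdivision with $n$ vertices, integer coordinates in $[0,W]$, and weights in $\{0,\dots,W\}\cup\{\infty\}$. The exact distances from $s$ to all vertices, and a shortest path from $s$ to $t$, can be computed deterministically in $\Oh(n\log^2n\,\log^2(nW))$ time.
\end{theorem}

\section{Improvement for Few Edge Weights}\label{sec:improve}
We return to real inputs. When $K$ is small, $G(T^*)$ is small too, and the bottleneck is the heap in Dijkstra's algorithm. We remove it by solving an abstract graph problem. The idea of settling a node together with its nearest heap node is due to Duan, Mao, Shu and Yin \cite{DMSY}. On paths, it can be implemented at constant cost per node.

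\begin{lemma}\label{lem:paths}
Let $G$ be a connected undirected graph with nonnegative real edge weights and with $N$ nodes and edges in total. Let $T$ be a given set of $k$ nodes, including $s$, whose deletion leaves a disjoint union of paths. Then all distances from $s$, and a shortest path to any specified node, can be computed in $\Oh(N+k\log k)$ time.
\end{lemma}
\begin{proof}
In this proof, $d$ denotes distance in $G$. Let $b=\max(1,\lfloor\frac12\log_2N\rfloor)$, and add every $(b+1)$-st node of each path to $T$. Call the nodes of $T$ terminals, the remaining paths \emph{tracks}, and the edges from terminals to tracks \emph{links}. There are at most $k+N/b$ terminals, and every track has at most $b$ nodes.

For a track node $v$, let $o(v)$ be a nearest terminal, reached along the track and then by one link. Let $r(v)$ be its distance from $v$. Two scans of each track compute these values. For a terminal, put $o(v)=v$ and $r(v)=0$.

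Only terminals enter the heap, and initially $s$ has key $0$. When a terminal $q$ is extracted, set $d(q)$ to its key and \emph{activate} its links. Then settle all nodes $v$ with $o(v)=q$. For such a track node, set $d(v)$ to the minimum of
\begin{equation}\label{eq:track}
d(p)+w(pu)+(\text{track length from $u$ to $v$})
\end{equation}
over the active links $pu$ of its track. Finally, for each edge $uv$ with $u$ just settled and $v$ unsettled, offer the key $d(u)+w(uv)+r(v)$ to $o(v)$.

All these values are lengths of walks. We show by induction that they are exact. Let $q^*$ be an unsettled terminal closest to $s$, and let $v$ be the first unsettled node on a shortest path to it. Then $o(v)$ has key at most $d(v)+r(v)\le d(q^*)$. So the extracted terminal $q$ has an exact key, and is closest among the unsettled terminals.

Next let $v$ be a track node with $o(v)=q$, and let $p$ be the last terminal on a shortest path to $v$. If the links of $p$ are active, \eqref{eq:track} gives $d(v)$. Otherwise $d(v)\ge d(p)+r(v)\ge d(q)+r(v)$, and a link of $q$ attains this value.

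To evaluate \eqref{eq:track}, let $\xi_i$ be the position of the $i$-th node along its track. Let $a_i$ be the minimum of $d(p)+w(pu)$ over the active links at that node. The value at node $j$ is
\[
\min\Big\{\xi_j+\min_{i\le j}(a_i-\xi_i),\ \ -\xi_j+\min_{i\ge j}(a_i+\xi_i)\Big\}.
\]
For the first term, store the indices of the strict prefix minima in a $b$-bit mask. A query is one predecessor search in this mask. A decrease of $a_i$ inserts at most one index, and deletes the following indices as long as their values are not smaller. A table of size $\Oh(b2^b)=\Oh(N)$ answers predecessor and successor searches in constant time. The second term is symmetric. So every activation and query takes constant amortized time.

With a Fibonacci heap \cite{FT}, the total time is $\Oh(N+(k+N/b)\log N)=\Oh(N+k\log k)$. Recording the edge behind each key and the link behind each query lets us trace a shortest path back to $s$.
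\end{proof}

By Lemmas~\ref{lem:build} and~\ref{lem:preserve}, we can apply this to $G(T^*)$ with $k=\Oh(Kn)$ and $N=\Oh(Kn\log n)$.

\begin{theorem}\label{thm:K}
Consider a rectilinear subdivision with $n$ vertices, real coordinates, arbitrary face weights, and $K$ distinct edge weights. The rectilinear weighted region problem can be solved deterministically in $\Oh(Kn\log n)$ time.
\end{theorem}

For weighted obstacles we have $K=1$, however many different weights the obstacles have. Together with the lower bound of \cite{RLW}, this gives the following.

\begin{cor}\label{cor:obst}
A shortest rectilinear path among weighted rectilinear obstacles with $n$ vertices can be computed in $\Oh(n\log n)$ time, which is optimal.
\end{cor}

\section{Conclusion}
We have shown that exact shortest paths in an arbitrarily weighted rectilinear subdivision can be computed in near-linear time. For polynomially bounded integer inputs, the running time is $\Oh(n\log^4n)$. For real inputs with a bounded number of edge weights, including weighted obstacles, we obtained the optimal bound $\Oh(n\log n)$. Our general algorithm depends on $\log W$ through the number of scales and the size of $G'$. It remains open whether near-linear time can be achieved for arbitrary real weights, with a bound that depends on $n$ alone.

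\end{document}
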